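\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{label=\normalfont{(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pt}{\mathrm{pt}}

\title[A short proof of the concordance light bulb theorem]{A short proof of the concordance light bulb theorem in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Miller's theorem that two homotopic $2$-spheres in an orientable $4$-manifold $X$ are concordant if one of them has a transverse sphere and a parity condition holds for the elements of order two in $\pi_1(X)$. The parity condition gives an isotopy between the spheres in $X\times\R$, and one light bulb trick turns this isotopy into a concordance. We use neither the $4$-dimensional light bulb theorem nor ambient surgery.
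\end{abstract}

\maketitle

\section{Introduction}

Manifolds, maps and isotopies in this note are smooth. Throughout, $X$ is an oriented $4$-manifold, possibly noncompact, and spheres lie in its interior. We use one letter for an embedding $S^2\to X$ and for its image.

\begin{definition}
Two embedded $2$-spheres $R',R\subset X$ are \emph{concordant} if some embedded $S^2\times I$ in $X\times I$ meets $X\times0$ in $R'$ and $X\times1$ in $R$, these being its two boundary components. A \emph{transverse sphere} for $R$ is an embedded $2$-sphere with trivial normal bundle which meets $R$ transversely, and exactly once.
\end{definition}

Gabai's light bulb theorem \cite{G} gives conditions under which homotopic spheres with a common transverse sphere are isotopic. Miller \cite{M} showed that a transverse sphere for just one of them is enough for a concordance. Our purpose is to give a short proof of Miller's two main theorems.

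\begin{theorem}[\cite{M}]\label{thm:easy}
Suppose that $\pi_1(X)$ has no element of order two. If $R$ and $R'$ are homotopic embedded $2$-spheres in $X$ and $R$ has a transverse sphere, then $R$ and $R'$ are concordant.
\end{theorem}

Examples of Schwartz \cite{Sc} show that this can fail when elements of order two are present. The general theorem is as follows; its hypothesis is spelled out in Section \ref{sec:statement}.

\begin{theorem}[\cite{M}]\label{thm:main}
Let $R$ and $R'$ be embedded $2$-spheres in $X$, where $R$ has a transverse sphere. Suppose that in some regular homotopy from $R'$ to $R$, each element of order two in $\pi_1(X)$ is carried by an even number of crossed Whitney moves. Then $R$ and $R'$ are concordant.
\end{theorem}

We know of three earlier proofs. Miller builds a concordance from $R'$ to a tubed surface and then appeals to a central part of Gabai's proof. Freedman and Quinn \cite[Ch.~10]{FQ}, with a correction by Stong \cite{St}, simplify the double curves of an immersed $3$-manifold by $5$-dimensional Whitney moves and ambient Dehn surgeries; Klug and Miller give a detailed account for concordances in \cite{KM2}. In \cite{KM1}, Klug and Miller instead adapt Sunukjian's ambient surgery argument \cite{Su} using the universal cover. The last two methods also apply to immersed transverse spheres, which we do not consider.

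Our proof passes through isotopy in the $5$-manifold $X\times\R$.

\begin{proposition}\label{prop:conc}
Let $R$ and $R'$ be embedded $2$-spheres in $X$, where $R$ has a transverse sphere. If $R'\times0$ and $R\times0$ are isotopic in $X\times\R$, then $R'$ and $R$ are concordant.
\end{proposition}

The idea is that the isotopy drags $R'\times(-\infty,0]$ to an embedded half-cylinder ending on $R\times0$. Its union with $R\times[0,\infty)$ is an immersed cylinder in which every double point has one sheet in each half. We can therefore pull one half off the other in a single move, without examining how the double curves are knotted or linked and without changing the topology of the cylinder. The move is Norman's trick \cite{No} of tubing into a transverse sphere, applied to a family of disks with nested tubes. Tubes of varying radii are used in the same way in \cite{G,ST}.

The passage to $X\times\R$ is not new. Schneiderman and Teichner \cite[\S4]{ST} relate choices of sheets at double points to crossing changes in $X\times\R$, and prove that spheres with a \emph{common} transverse sphere which are isotopic in $X\times\R$ are isotopic in $X$ \cite[Cor.~1.5]{ST}. The isotopy that we need could be obtained from the classification of $2$-spheres in $5$-manifolds by Kosanovi\'c, Schneiderman and Teichner \cite{KST}. We construct it by hand, and Lemma \ref{lem:switch} is a version of their relations $g+g^{-1}=0$ and $1=0$. The statement of Proposition \ref{prop:conc} can also be extracted from \cite{FQ,St,ST}, so our contribution is its direct proof. Niu \cite{Ni} studies concordance of $\pi_1$-injective surfaces of positive genus; a version of that preprint which we have not seen refers in its title to isotopy in products with $\R$, and may overlap with the proposition.

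Apart from basic differential topology, we use only the standard facts about immersed surfaces recalled in Section \ref{sec:moves}.

\subsection*{Organization}\leavevmode

\textbf{Section \ref{sec:3d}:} We explain the argument for classical knots and prove the $3$-dimensional lemma on which it rests.

\textbf{Section \ref{sec:4d}:} We recall the moves on immersed spheres, state Theorem \ref{thm:main} in full, and describe spheres in $X\times\R$ by diagrams in $X$.

\textbf{Section \ref{sec:proof}:} We prove Proposition \ref{prop:conc} and the two theorems.

\section{Dimension three: the light bulb trick for parallel disks}\label{sec:3d}

For motivation, consider the theorem of Yildiz \cite{Y} and Davis, Nagel, Park and Ray \cite{DNPR} that a knot $J'\subset S^1\times S^2$ homotopic to $J=S^1\times\pt$ is concordant to $J$. The two knots are isotopic in $S^1\times S^2\times\R$ by general position. An ambient isotopy carries $J'\times(-\infty,0]$ to a half-cylinder ending on $J\times0$, whose interior meets $J\times[0,\infty)$ in finitely many points. Tubing it into high copies of $\pt\times S^2$ removes these points and leaves a concordance.

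For $2$-spheres the intersection points become curves, so we must tube a continuous family of disks. The next lemma does this.

\begin{lemma}\label{lem:bulb}
Let $G$ be a $2$-sphere and $B\subset G$ a closed disk with center $z$. There is an embedding $j\colon B\times(0,1)\to G\times\R$ such that:
\begin{enumerate}
\item $j$ is the identity near $\partial B\times(0,1)$;
\item the image of $j$ lies in $\bigl(B\times(0,1)\bigr)\cup\bigl(G\times[1,2)\bigr)$;
\item the image of $j$ misses $z\times\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $B$ with the unit disk. For $0<s<1$, let $B_s$ be the concentric open disk of radius $s$, and put
\[
\Delta_s=\bigl((B\setminus B_s)\times s\bigr)\ \cup\ \bigl(\partial B_s\times[s,2-s]\bigr)\ \cup\ \bigl((G\setminus B_s)\times(2-s)\bigr).
\]
This is a disk with boundary $\partial B\times s$; see Figure \ref{fig:bulb}. It lies in the boundary of the ball $(G\setminus B_s)\times[s,2-s]$, and each face of this ball moves inward at unit speed as $s$ increases. So the disks $\Delta_s$ are disjoint, and after their corners are rounded they are the levels of a product. Let $j$ send $B\times s$ onto $\Delta_s$, fixing a neighborhood of the boundary. Properties (ii) and (iii) can be read from the formula.
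\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[x=2.4cm,y=1.4cm]
\fill[gray!15] (0,0)--(1,0)--(1,1)--(2.6,1)--(2.6,2)--(0,2)--cycle;
\draw[very thick] (0,-0.15)--(0,2.15) node[above]{$z\times\R$};
\draw[rounded corners=4pt,thick] (1,0.25)--(0.25,0.25)--(0.25,1.75)--(2.6,1.75);
\draw[rounded corners=4pt,thick] (1,0.5)--(0.5,0.5)--(0.5,1.5)--(2.6,1.5);
\draw[rounded corners=4pt,thick] (1,0.75)--(0.75,0.75)--(0.75,1.25)--(2.6,1.25);
\node[left] at (0,0) {$0$};
\node[left] at (0,1) {$1$};
\node[left] at (0,2) {$2$};
\node[below] at (0.5,0) {$B$};
\node[below] at (1.8,0) {$G\setminus B$};
\node[right] at (2.6,1.5) {$\Delta_s$};
\end{tikzpicture}
\caption{Three of the disks $\Delta_s$, drawn modulo rotation of $G$ about $z$. The shaded region is the set in Lemma \ref{lem:bulb}(ii).}\label{fig:bulb}
\end{figure}

\section{Dimension four: immersed spheres and their lifts}\label{sec:4d}

\subsection{Moves on immersed spheres}\label{sec:moves}

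The material here is standard; see \cite[Ch.~1]{FQ}. An immersion $F\colon S^2\to X$ is \emph{generic} if its only singularities are transverse double points. Each double point has a sign. Fix a basepoint $*\in S^2$. If a double point has preimages $x$ and $y$, let $g(x,y)\in\pi_1(X,F(*))$ be represented by the image of a path from $*$ to $x$, followed by the image of a path from $y$ to $*$. This is well defined because $S^2$ is simply connected, and $g(y,x)=g(x,y)^{-1}$. During a homotopy we identify fundamental groups along the track of $*$. The group element of a double point is then constant for as long as that point exists.

Take two double points, with preimages $x,y$ and $x',y'$. \emph{Whitney arcs} for them are disjoint arcs in $S^2$ from $x$ to $x'$ and from $y$ to $y'$ which contain no other preimage of a double point. The image of the two arcs is a circle, and
\begin{equation}\label{eq:circle}
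\text{this circle is nullhomotopic if and only if } g(x,y)=g(x',y').
\end{equation}
A \emph{Whitney disk} is a correctly framed embedded disk which bounds this circle and has interior disjoint from $F$. It can exist only if the two signs are opposite. The \emph{Whitney move} slides a neighborhood of one arc across the disk and removes both double points. Its inverse is a \emph{finger move}. Homotopic embedded $2$-spheres in $X$ are regularly homotopic \cite{Sm}, and the regular homotopy can be taken to consist of finger moves followed by Whitney moves, with isotopies in between.

A \emph{cusp move} is a homotopy $F_t$, defined for small $|t|$, which is given in local coordinates by
\begin{equation}\label{eq:cusp}
F_t(u,v)=(u^2,\ v,\ uv,\ u^3-tu)
\end{equation}
and is an isotopy elsewhere. It creates one double point, with preimages $(\pm\sqrt t,0)$ and trivial group element. Any generic immersion admits, after an isotopy, a cusp move creating a double point of either prescribed sign.

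\begin{lemma}\label{lem:clean}
Suppose that Whitney arcs for two double points of opposite sign give a nullhomotopic circle. Then, after some finger moves on $F$, this circle bounds a Whitney disk.
\end{lemma}

\begin{proof}
Span the circle by a generic immersed disk $W$. A boundary twist changes the framing of $W$ by $\pm1$ at the cost of an intersection with $F$, so we may assume that the framing is correct. Remove each double point of $W$ by pushing one sheet along an arc in the other sheet and off $\partial W$. This preserves the framing and adds two intersections with $F$. Now $W$ is embedded. Choose disjoint arcs in $W$ from its interior intersections with $F$ to the interior of one Whitney arc. Finger moves on $F$ along these arcs push $F$ off the interior of $W$.
\end{proof}

\subsection{The condition on elements of order two}\label{sec:statement}

We follow the terminology of \cite{G,M}. Let $h$ be a regular homotopy from $R'$ to $R$ made of finger moves $f_1,\dots,f_n$ and then Whitney moves $w_1,\dots,w_n$, with isotopies in between. Let $S$ be the generic immersion reached after the finger moves. Thus $S$ has $2n$ double points, the Whitney moves $\overline{f_n},\dots,\overline{f_1}$ inverse to the finger moves lead from $S$ to $R'$, and $w_1,\dots,w_n$ lead from $S$ to $R$.

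\begin{definition}
A \emph{labeling} of $h$ assigns one preimage of each double point of $S$ to a set $L_x$ and the other to a set $L_y$, in such a way that each $\overline{f_i}$ has a Whitney arc with both ends in $L_x$. The move $w_i$ is \emph{uncrossed} if it too has a Whitney arc with both ends in $L_x$, and is \emph{crossed} otherwise.
\end{definition}

Let $\eta_i$ be the arc guiding the finger move inverse to $w_i$. Joining its ends to the basepoint within the sphere gives $[\eta_i]\in\pi_1(X)$. Up to inversion, this is the group element of each of the two double points removed by $w_i$.

\begin{maintheorem}
Let $R$ and $R'$ be embedded $2$-spheres in $X$, where $R$ has a transverse sphere. Let $h$ be a regular homotopy from $R'$ to $R$ as above, with a labeling. Suppose that for every $g\in\pi_1(X)$ of order two, the number of crossed moves $w_i$ with $[\eta_i]=g$ is even. Then $R$ and $R'$ are concordant.
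\end{maintheorem}

Theorem \ref{thm:easy} is a special case: a homotopy $h$ exists by Section \ref{sec:moves}, and the parity condition is vacuous.

\subsection{Diagrams}

A generic immersion in $X$ can serve as a knot diagram for a sphere in $X\times\R$.

\begin{definition}
A \emph{diagram} is a generic immersion $F\colon S^2\to X$ together with a choice, at each double point $p$, of an \emph{upper} preimage $x$. The other preimage $y$ is \emph{lower}, and we put $g_p=g(x,y)$. To \emph{switch} $p$ is to reverse this choice. A \emph{lift} of the diagram is an embedding $(F,\phi)\colon S^2\to X\times\R$ with $\phi(x)>\phi(y)$ at every double point. Two diagrams are \emph{equivalent} if their lifts are isotopic.
\end{definition}

The allowed functions $\phi$ form a nonempty convex set, so the lift is unique up to isotopy. An embedded sphere $R$ is a diagram with lift $R\times0$, and an isotopy of a diagram clearly preserves its equivalence class. Call a Whitney move \emph{compatible} with a diagram if one of its arcs joins two upper points, so that the other joins two lower points. In the next lemma, double points not involved in a move keep their upper points.

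\begin{lemma}\label{lem:moves}
The equivalence class of a diagram is preserved by:
\begin{enumerate}
\item a compatible Whitney move;
\item a cusp move, with either choice of upper point at the new double point.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_t$ be the move. In each case we find one function $\phi$ for which $(F_t,\phi)$ is an isotopy between lifts. At the double points not involved, take $\phi=1$ at upper points and $\phi=-1$ at lower points.

(i) Let $D_+$ and $D_-$ be disjoint disk neighborhoods of the upper and lower Whitney arcs. The move is a regular homotopy, and each double point involved in it has one preimage in $D_+$ and one in $D_-$. Take $\phi=\pm1$ on $D_\pm$.

(ii) Take $\phi=u$ or $\phi=-u$ near the origin in \eqref{eq:cusp}. Then $(F_0,\phi)$ is an embedding, since $\pm u$ and $v$ are among its coordinates near the origin. Hence $(F_t,\phi)$ is an embedding for all small $|t|$. The two choices of $\phi$ give the two choices of upper point.
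\end{proof}

\begin{lemma}\label{lem:switch}
The equivalence class of a diagram is preserved by:
\begin{enumerate}
\item switching both of two double points $p,q$ which have opposite signs and $g_p=g_q$;
\item switching a double point $p$ with $g_p=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose Whitney arcs joining the two upper points and the two lower points. By \eqref{eq:circle} and Lemma \ref{lem:clean}, they bound a Whitney disk $W$ after some finger moves. Perform these finger moves on both the original and the switched diagram, declaring the finger to be the upper sheet each time. By Lemma \ref{lem:moves}(i), neither equivalence class changes. The Whitney move along $W$ is now compatible with both diagrams. It removes $p$ and $q$, which are the only points where they differ, so it takes them to the same diagram.

(ii) Use a cusp move to create a double point $q$ with sign opposite to that of $p$. Since $g_p=g_q=1$, we may switch $p$ and $q$ by (i). Now undo the cusp move. Lemma \ref{lem:moves}(ii) covers both the creation and the removal of $q$.
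\end{proof}

\section{Proof of Theorems \ref{thm:easy} and \ref{thm:main}}\label{sec:proof}

It suffices to prove Theorem \ref{thm:main}. There are two parts:
\begin{enumerate}[1.]
\item Use the parity condition to show that $R'\times0$ and $R\times0$ are isotopic in $X\times\R$.
\item Use the transverse sphere to turn this isotopy into a concordance, that is, prove Proposition \ref{prop:conc}.
\end{enumerate}

\subsection{Construction of an isotopy in $X\times\R$}\label{sec:isotopy}

From each pair $\{g,g^{-1}\}\subset\pi_1(X)$ with $g^2\ne1$, choose one element and call it \emph{preferred}. Make $S$ into a diagram as follows. At a double point $p$ whose group element has nontrivial square, choose the upper point so that $g_p$ is preferred. At every other double point, let the upper point be the one in $L_x$.

Consider any of the Whitney moves $\overline{f_i}$ or $w_i$. Suppose that its arcs join $x$ to $x'$ and $y$ to $y'$. By \eqref{eq:circle}, $g(x,y)=g(x',y')$. If this element has nontrivial square, then $x$ is upper exactly when $x'$ is, so the move is compatible. If its square is trivial, then the move is compatible exactly when one arc has both ends in $L_x$.

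In particular every $\overline{f_i}$ is compatible, so by Lemma \ref{lem:moves}(i) our diagram is equivalent to $R'$. The only incompatible moves $w_i$ are the crossed ones with $[\eta_i]^2=1$. Such a move becomes compatible if we switch either one of its two double points. We can make these switches without changing the equivalence class:
\begin{itemize}
\item For each crossed move with $[\eta_i]=1$, switch one of its double points, using Lemma \ref{lem:switch}(ii).
\item For each $g$ of order two, the hypothesis lets us arrange the crossed moves with $[\eta_i]=g$ in pairs. In each pair, let $p$ be the positive double point of one move and $q$ the negative double point of the other. As $g=g^{-1}$, we have $g_p=g_q=g$. Switch $p$ and $q$, using Lemma \ref{lem:switch}(i).
\end{itemize}
Now every $w_i$ is compatible, so the diagram is also equivalent to $R$. Hence $R'\times0$ and $R\times0$ are isotopic in $X\times\R$.

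\subsection{Construction of the concordance}\label{sec:concordance}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
Let $G$ be a transverse sphere for $R$, let $z=R\cap G$, and write $s$ for the coordinate on $\R$.

\smallskip\noindent\emph{Step 1: two half-cylinders.}
Isotopy extension gives a compactly supported, orientation-preserving diffeomorphism $\Phi$ of $X\times\R$ with $\Phi(R'(x),0)=(R(x),0)$ for all $x\in S^2$. We claim that $\Phi$ can be chosen so that, for some $\epsilon>0$,
\begin{equation}\label{eq:collar}
\Phi(R'(x),s)=(R(x),s)\qquad\text{for }-\epsilon\le s\le0.
\end{equation}
By the uniqueness of tubular neighborhoods, it is enough to show that $\partial_s$ and $\Phi_*\partial_s$ are homotopic as nowhere zero sections of the normal bundle of $R\times0$. This bundle has rank three, so the sections can be homotoped to agree outside a disk. Over that disk they together define a map $S^2\to S^2$ of some degree $k$, and they are homotopic if $k=0$. The Euler numbers of their complementary oriented plane bundles differ by $\pm k\,\chi(S^2)=\pm2k$. These plane bundles are the normal bundles of $R$ and $R'$ in $X$. Their Euler numbers $R\cdot R$ and $R'\cdot R'$ are equal, because $R$ and $R'$ are homotopic. So $k=0$, which proves the claim.

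Rescale $\R$ so that $\Phi$ is supported in $X\times(-1,1)$, and set
\[
P=\Phi\bigl(R'\times(-\infty,0]\bigr),\qquad Q=R\times[0,\infty).
\]
Both are embedded, and by \eqref{eq:collar} they join along $R\times0$ to form an immersed $S^2\times\R$. Note that $P$ lies in $\{s<1\}$ and agrees with $R'\times\R$ in $\{s\le-1\}$. Let $P_0=P\setminus(R\times(-\epsilon,0])$, a closed set which misses $R\times0$. The double points of $P\cup Q$ form the compact set
\[
K=P_0\cap Q\subset R\times(0,1).
\]

\smallskip\noindent\emph{Step 2: a box containing the double points.}
Fix $w\in R$. Since $3+1<5$, after a perturbation supported in $X\times(0,1)$ we may assume that $P$ misses the arc $w\times(0,1)$. As $K$ is compact, there is then a closed disk $D\subset R$, the complement of a small disk about $w$, with $K\subset\mathring D\times(0,1)$.

Since $G$ has trivial normal bundle, it has a neighborhood $G\times D^2$ which meets $R$ in the fiber $z\times D^2$. Some isotopy of $R$ takes this fiber onto $D$. Extend it to an ambient isotopy of $X$ preserving $R$, and apply this to $G\times D^2$, leaving $P$ where it is. We obtain an embedded product
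\begin{equation}\label{eq:product}
G\times D\subset X\qquad\text{with}\qquad R\cap(G\times D)=z\times D=D.
\end{equation}
The closed set $P_0$ misses the compact set $z\times\partial(D\times[0,1])$. It therefore misses $B\times\partial(D\times[0,1])$ for a small closed disk $B\subset G$ centered at $z$. Put
\[
U=B\times D\times(0,1),\qquad Z=P\cap U.
\]
Then $Z$ is compact and contains $K$. Also $P$ leaves $U$ only through one side: $Z$ meets the closure of $P\setminus Z$ only in $\partial B\times D\times(0,1)$.

\smallskip\noindent\emph{Step 3: the light bulb trick.}
Take $j$ from Lemma \ref{lem:bulb}. Its product with the identity of $D$ is an embedding
\[
j\times\mathrm{id}_D\colon U\longrightarrow G\times D\times\R\subset X\times\R.
\]
Define $e\colon P\to X\times\R$ to be $j\times\mathrm{id}_D$ on $Z$ and the inclusion on $P\setminus Z$. By Lemma \ref{lem:bulb}(i), $e$ is a smooth immersion. By Lemma \ref{lem:bulb}(ii), $e(Z)$ lies in $U\cup\{1\le s<2\}$, and this set misses $P\setminus Z$. So $e$ is injective. It differs from the inclusion only on a compact set, so it is a proper embedding.

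By Lemma \ref{lem:bulb}(iii) and \eqref{eq:product}, $e(Z)$ misses $Q$. Since $K\subset Z$, the rest of $e(P)$ meets $Q$ only in the common boundary $R\times0$, near which nothing has changed. Thus $e(P)\cup Q$ is an embedded $S^2\times\R$. It agrees with $R'\times\R$ in $\{s\le-1\}$ and with $R\times\R$ in $\{s\ge2\}$. Its intersection with $X\times[-1,2]$ is a concordance from $R'$ to $R$.
\end{proof}

Together with Section \ref{sec:isotopy}, this proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:easy}.\qed

\begin{remark}
Miller \cite{M} also proves a supplementary theorem for surfaces of positive genus, which we do not reprove. Step 2 above uses genus zero, since it needs the complement of a small disk in $R$ to be a disk.
\end{remark}

\end{document}
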